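\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{inftheorem}{Informal Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{What Does It Take to Judge a Fisherman?\\
Short Proofs for Linear Regression under Self-Selection Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear regression under self-selection, each observation shows the output of only one of $k$ noisy linear models, and the outputs themselves decide which one. Cherapanamjeri, Daskalakis, Ilyas and Zampetakis proved that the models can be learned in polynomial time when the index of the selected model is known and the selection rule is convex-inducing. Their proof runs a Langevin sampler inside stochastic gradient descent.

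We give a short proof that uses no Markov chain. The hidden outputs are filled in by drawing many Gaussian points and keeping the one nearest to the feasible set. The analysis needs only Pr\'ekopa's theorem. It also removes one assumption from the theorem and a logarithm from its rate. We then give short proofs of their three theorems for an unknown index: identifiability, estimation for general $k$, and estimation for $k=2$.
\end{abstract}

\section{Introduction}

Consider the village of Roy \cite{Roy51}, whose inhabitants hunt or fish according to which pays them more. A visitor who regresses the income of the fishers on their features gets a biased answer, because the people who had poor luck on the water have gone hunting. The natural repair is to guess, for each villager, the income from the occupation that was turned down, and to regress on the completed table. This raises a question:
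\begin{center}
\emph{How good do the guesses have to be?}
\end{center}
The likelihood asks for a draw from a Gaussian conditioned on a convex set. When the current estimate is poor, that set has tiny mass and the draw is expensive. We show that a cheap guess, which need not even lie in the set, is enough.

\paragraph{Outcome self-selection.}
An individual with features $x\in\R^d$ has $k$ potential outcomes $y_j=\ip{w_j^*}{x}+\eta_j$, with independent Gaussian noise. A known rule selects an index $J$ from these outcomes. In the \emph{known-index} setting we see $(x,J,y_J)$. In the \emph{unknown-index} setting the rule is the maximum, $x$ is Gaussian, and we see only $(x,y_J)$. Cherapanamjeri, Daskalakis, Ilyas and Zampetakis \cite{CDIZ23} gave the first finite-sample algorithms for both settings, and their paper surveys the applications.

\subsection{Our results}

Our main contribution is a new proof of Theorem~1 of \cite{CDIZ23}, in a slightly stronger form.

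\begin{inftheorem}[Known index; Theorem~\ref{thm:known}]
If the rule is convex-inducing and selects each model with probability at least $\alpha/k$, then a polynomial-time algorithm achieves squared error $O(1/n)$ from $n$ samples. The hidden factor is polynomial in $k$, $1/\alpha$, the noise level and the norm bounds.
\end{inftheorem}

The original rate is $\log(n)/n$. The original running time also needs a lower bound on the Gaussian mass of every observed feasible set, which we do not assume. The second half of this paper reproves the other three theorems of \cite{CDIZ23}.

\begin{inftheorem}[Unknown index; Theorems~\ref{thm:ident}--\ref{thm:two}]
The regressors are identifiable. If they are separated, they can be estimated with $\poly(d)\cdot e^{\widetilde O(k)}$ samples and time for fixed accuracy and separation. For $k=2$, error $\eps$ costs $\poly(d,1/\eps)$, with no separation.
\end{inftheorem}

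\subsection{Our Techniques}

\paragraph{Known-index case.}
The proof in \cite{CDIZ23} bounds the Hessian of the log-likelihood, finds a ball inside each feasible set, applies the mixing theorem for projected Langevin dynamics \cite{BEL18}, converts the sampling error into a gradient bias, and analyzes biased gradient descent. We do not try to approximate the gradient. Among $2n$ independent Gaussian points, the one nearest to a convex set $K$ is an \emph{exact} sample from the Gaussian conditioned on a random convex set $A\supseteq K$. On average, $A$ has at most $1/n$ more mass than $K$. Enlarging every feasible set in this way turns the model's density into a function of total mass at most $1+k/n$. The usual proof that relative entropy is nonnegative then shows that each step points toward the truth, up to an error of $k/n$.

\paragraph{Unknown-index case.}
Reweighting the samples moves the mean of $x$ to any chosen point $\theta$. By Stein's identity, one reweighted first moment equals the average of the winning regressor. This average always lies in the convex hull of the regressors, and it is close to $w_j^*$ when $\theta$ is a large multiple of a vector near $w_j^*$. A coarse grid of values of $\theta$ therefore gives a list of points near the hull that includes all its vertices. One inequality picks the vertices out. No conditional moments of the response are needed.

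\subsection{Related Work}

\paragraph{Known index and coarse data.}
We know of no proof of the known-index theorem other than that of \cite{CDIZ23}. We keep its outer loop, projected stochastic gradient descent with imputed outcomes, which follows work on truncated Gaussians \cite{DGTZ18}. Convexity of the negative log-likelihood for convex observations is also used in \cite{FKKT21,KMZZZ26}. Plevrakis \cite{Ple21}, studying censored linear dynamics, switches to a cheaper descent direction when the censoring set has small mass. The step-size recursion we use is standard \cite{NJLS09}. To our knowledge, the nearest-point rule and its analysis are new.

\paragraph{Unknown index.}
Gaitonde and Mossel \cite{GM24} obtained polynomial sample complexity for general noise, by testing conditional moments on a net and pruning iteratively. Kalavasis, Mehrotra and Zhou \cite{KMZ26} added a local convergence step. Zhou \cite{Zho26} obtained polynomial time for fixed separation, by an implicit decomposition of high-order Hermite tensors followed by refinement and peeling. These theorems go beyond that of \cite{CDIZ23}. Our aim is a short proof of the original statement, and we do not match Zhou's running time.

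Several of our ingredients are borrowed. The plan of finding a subspace and searching it comes from \cite{CDIZ23}, as does the matrix in Lemma~\ref{lem:subspace}, though our proof of that lemma is different. Lemma~\ref{lem:tilt} is a version of the observation in \cite{GM24} that a regressor wins when $x$ leans in its direction. Gradient estimation by Gaussian reweighting was used by Ioannidis and Montanari \cite{IM17}. Learning the vertices of a polytope from approximate optimizers is studied in \cite{BKK23}. The identifiability proof is a tail comparison of the classical kind for maxima; see \cite{AG77}.

\section{Model and Main Results}

\noindent\textbf{Notation.}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\gamma_\nu$ for the measure $\N(\nu,I)$, and $v_{-j}$ for $v$ without its $j$th coordinate. The matrix $W\in\R^{k\times d}$ has rows $w_1,\dots,w_k$. We assume $k\ge2$, since $k=1$ is ordinary regression. The parameters in the assumptions are known to the algorithm. Real arithmetic and Gaussian draws have unit cost, and we treat symmetric eigendecomposition as a polynomial-time primitive.

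\subsection{Known-Index Setting}

\begin{definition}
A measurable rule $S:\R^k\to[k]$ is \emph{convex-inducing} if every slice
\[
K_j(a)=\{v_{-j}: v\in\R^k,\ v_j=a,\ S(v)=j\}
\]
is convex. The features $x^{(1)},\dots,x^{(n)}\in\R^d$ are fixed. Independently for each $i$, a vector $v\sim\N(W^*x^{(i)},\sigma^2I_k)$ is drawn, and we observe $J^{(i)}=S(v)$ and $y^{(i)}=v_{J^{(i)}}$.
\end{definition}

\begin{assumption}\label{as:known}
The rule is convex-inducing, and for all $i\in[n]$ and $j\in[k]$,
\[
\norm{x^{(i)}}\le C,\qquad \frac1n\sum_{l=1}^n x^{(l)}x^{(l)\top}\succeq I,\qquad
\norm{w_j^*}\le B,\qquad \P(J^{(i)}=j)\ge\frac{\alpha}{k}.
\]
\end{assumption}

\begin{theorem}[Known-Index Estimation]\label{thm:known}
Under Assumption~\ref{as:known}, an algorithm with an oracle for $S$ outputs $\widehat W$ with
\[
\E\norm{\widehat W-W^*}_F^2\le \frac{2^{11}k^3C^4(\sigma^2+B^2C^2)}{\alpha^2\,n}.
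\]
Given an oracle for projecting onto the slices, the same bound is achieved with $O(n^2)$ oracle calls and $O(n^2k+nkd)$ other operations.
\end{theorem}

By Markov's inequality, the squared error is at most $100$ times this bound with probability $0.99$. This gives both parts of \cite[Theorem~1]{CDIZ23}, without their Assumption~2(ii).

\subsection{Unknown-Index Setting}

\begin{definition}
Draw $x\sim\N(0,I_d)$ and $\eta\sim\N(0,I_k)$ independently, and let $y_j=\ip{w_j^*}{x}+\eta_j$. A sample is the pair $(x,y)$, where $y=\max_jy_j$. The maximizing index $J$ is hidden.
\end{definition}

\begin{theorem}[Identifiability]\label{thm:ident}
The law of $(x,y)$ determines $w_1^*,\dots,w_k^*$ up to order.
\end{theorem}

\begin{assumption}\label{as:sep}
For all $i\ne j$, we have $|\ip{w_i^*}{w_j^*}|/\norm{w_j^*}+\Delta\le\norm{w_j^*}\le B$, where $\Delta>0$.
\end{assumption}

Since the noise has unit variance, in this setting we take the upper bound $B$ to be at least $1$, as in \cite{GM24,Zho26}.

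\begin{theorem}[General $k$]\label{thm:general}
Let Assumption~\ref{as:sep} hold, let $\eps\le\Delta/16$, and put
\[
Q=(kB/\Delta)^{O(k)}\cdot(kB/\eps)^{O(B^4/\Delta^4)}.
\]
An algorithm using $d^2Q$ samples and $\poly(d)\,Q$ time finds, with probability $0.99$, all the regressors to within $\eps$, up to order.
\end{theorem}

As $\Delta\ge\eps$, we have $Q\le\exp\{\poly(B/\eps)\cdot\widetilde O(k)\}$. This gives \cite[Theorem~3]{CDIZ23}.

\begin{theorem}[$k=2$]\label{thm:two}
Let $k=2$, $\norm{w_1^*},\norm{w_2^*}\le B$ and $\eps\le B$. An algorithm using $n=O(d^2B^4/\eps^4)$ samples and $n\cdot\poly(d)$ time finds, with probability $0.99$, both regressors to within $\eps$, up to order.
\end{theorem}

\section{Parameter Estimation for the Known-Index Setting}

Dividing the outcomes, $W^*$ and $B$ by $\sigma$, and rescaling $S$ to match, we may assume $\sigma=1$. When the potential outcomes have mean $\mu\in\R^k$, the observation $(J,y)$ has density
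\begin{equation}\label{eq:density}
p_\mu(j,a)=\phi(a-\mu_j)\,\gamma_{\mu_{-j}}(K_j(a))\qquad\text{on }[k]\times\R .
\end{equation}
In particular, the observed slice $K_J(y)$ has positive volume almost surely.

\subsection{Gaussians on Convex Sets}

\begin{fact}[Pr\'ekopa \cite{Pre73}]
If $f:\R^m\times\R^m\to[0,\infty)$ is log-concave, then so is $\nu\mapsto\int f(z,\nu)\,dz$.
\end{fact}

\begin{lemma}\label{lem:convex}
Let $A\subseteq\R^{k-1}$ be convex with positive volume, let $F(\nu)=-\log\gamma_\nu(A)$, and let $z$ have the law $\gamma_\nu$ conditioned on $A$. For every $\nu^*$,
\[
\E\ip{\nu-z}{\nu-\nu^*}\ge F(\nu)-F(\nu^*),\qquad
\E\norm{\nu-z}^2\le 2k+4F(\nu).
\]
\end{lemma}

\begin{proof}
Pr\'ekopa's theorem, applied to $\mathbf 1_A(z)e^{-\norm{z-\nu}^2/2}$, shows that $F$ is convex. Differentiating under the integral gives $\nabla F(\nu)=\E[\nu-z]$, so the first claim is the tangent inequality. For the second, Jensen's inequality gives
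\[
e^{\E\norm{\nu-z}^2/4}\le\E\, e^{\norm{\nu-z}^2/4}\le\frac{1}{\gamma_\nu(A)}\int e^{\norm{\xi}^2/4}\,d\gamma_0(\xi)=2^{(k-1)/2}e^{F(\nu)}.\qedhere
\]
\end{proof}

\subsection{Imputing the Hidden Outcomes}

Given a guess $\mu\in\R^k$ and an observation $(J,y)$, put $\nu=\mu_{-J}$ and $K=K_J(y)$. The procedure $\textsc{Impute}(\mu,J,y)$ returns $z\in\R^k$ with $z_J=y$. It chooses $z_{-J}$ by one of two rules, according to the available oracle.
\begin{itemize}
\item \emph{Rejection} (oracle for $S$). Draw points from $\gamma_\nu$ until one lies in $K$, and return it.
\item \emph{Nearest point} (projection oracle). Draw $2n$ points from $\gamma_\nu$, and return the one nearest to $K$. Ties go to the earliest point.
\end{itemize}

\begin{lemma}\label{lem:impute}
Fix $\nu$ and a convex set $K$ of positive volume. For either rule there is a random convex set $A\supseteq K$ such that, given $A$, the returned point has the law $\gamma_\nu$ conditioned on $A$. Moreover,
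\[
\E\,\gamma_\nu(A)\le\gamma_\nu(K)+1/n .
\]
\end{lemma}

\begin{proof}
For rejection, take $A=K$. For the other rule, let $D$ be the distance to $K$. Let $r$ be the least value of $D$ among the $2n-1$ losing points, and let $A=\{D\le r\}$, a convex set. Boundaries of convex sets are null. Hence $\gamma_\nu(D=0)=\gamma_\nu(K)$, and $\gamma_\nu(D=s)=0$ for each $s>0$.

Condition on the winner's index and on the losing points. The winner then has the law $\gamma_\nu$ conditioned on the set of positions at which it wins. If $r=0$, this set is $A$. If $r>0$, it lies between $\{D<r\}$ and $A$, so it differs from $A$ by a null set. This proves the first claim.

Now draw one more point $\xi\sim\gamma_\nu$, so that $\E\,\gamma_\nu(A)=\P(D(\xi)\le r)$. The case $D(\xi)=0$ has probability $\gamma_\nu(K)$. If $0<D(\xi)\le r$, then almost surely $D(\xi)<r$, so at most one other point is as close to $K$ as $\xi$ is. At most two of the $2n+1$ points can have this property. By symmetry, $\xi$ has it with probability at most $2/(2n+1)\le1/n$.
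\end{proof}

\subsection{One Step Points Toward the Truth}

\begin{lemma}\label{lem:step}
Fix $\mu,\mu^*\in\R^k$. Let $(J,y)\sim p_{\mu^*}$, and suppose $\P(J=j)\ge\alpha/k$ for all $j$. Then $g=\mu-\textsc{Impute}(\mu,J,y)$ satisfies
\[
\E\norm g^2\le 12k+16\norm{\mu-\mu^*}^2,\qquad
\E\ip{g}{\mu-\mu^*}\ge\frac{\alpha}{2k}\norm{\mu-\mu^*}^2-\frac kn .
\]
\end{lemma}

\begin{proof}
Let $A\supseteq K_J(y)$ be the set from Lemma~\ref{lem:impute}, and write $\E'$ for expectation given $(J,y,A)$. For $v\in\R^k$ define
\[
\ell(v)=\tfrac12(v_J-y)^2-\log\gamma_{v_{-J}}(A)\ \ge0 .
\]
In coordinate $J$ we have $g_J=\mu_J-y$, and
\[
2g_J(\mu_J-\mu_J^*)=(\mu_J-y)^2-(\mu^*_J-y)^2+(\mu_J-\mu_J^*)^2.
\]
Applying Lemma~\ref{lem:convex} to the other coordinates gives
\begin{align}
\E'\ip{g}{\mu-\mu^*}&\ge\ell(\mu)-\ell(\mu^*)+\tfrac12(\mu_J-\mu_J^*)^2,\label{eq:drift}\\
\E'\norm g^2&\le2k+4\ell(\mu).\label{eq:second}
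\end{align}

\emph{Second moment.} Use \eqref{eq:drift} to bound $\ell(\mu)$ in \eqref{eq:second}, and then use $4\ip{g}{\mu-\mu^*}\le\frac12\norm g^2+8\norm{\mu-\mu^*}^2$. Rearranging,
\[
\E'\norm g^2\le4k+8\ell(\mu^*)+16\norm{\mu-\mu^*}^2 .
\]
It remains to check that $\E\,\ell(\mu^*)\le k$. The quantity $y-\mu_J^*$ is one of $k$ standard normals, so $\E(y-\mu^*_J)^2\le k$. By \eqref{eq:density} and $A\supseteq K_J(y)$,
\[
\E\big[1/\gamma_{\mu^*_{-J}}(A)\big]\le\sum_j\int\phi(a-\mu^*_j)\,da=k .
\]
Jensen's inequality now gives $\E\,\ell(\mu^*)\le k/2+\log k\le k$.

\emph{Drift.} Using $A\supseteq K_J(y)$ in the denominator, and then Lemma~\ref{lem:impute},
\[
\E\, e^{\ell(\mu^*)-\ell(\mu)}
\le\E\,\frac{\phi(y-\mu_J)\,\gamma_{\mu_{-J}}(A)}{p_{\mu^*}(J,y)}
\le\sum_j\int\phi(a-\mu_j)\Big(\gamma_{\mu_{-j}}(K_j(a))+\frac1n\Big)da
=1+\frac kn .
\]
The last equality holds because $p_\mu$ is a probability density. Since $t\ge1-e^{-t}$ for all real $t$, we get $\E[\ell(\mu)-\ell(\mu^*)]\ge-k/n$. Also $\E(\mu_J-\mu_J^*)^2\ge\frac\alpha k\norm{\mu-\mu^*}^2$. Taking expectations in \eqref{eq:drift} finishes the proof.
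\end{proof}

\subsection{Proof of Theorem~\ref{thm:known}}

Assumption~\ref{as:known} forces $C\ge1$ and $\alpha\le1$. Put $\lambda=\alpha/(4k)$ and $T=\lceil n/(2C^2)\rceil\le n$. Let $\Pi$ project each row of a matrix onto the ball of radius $B$. Start from $W_0=0$. For $t=1,\dots,T$, choose a sample $(x,J,y)$ uniformly among those not yet used, and set
\[
g=W_{t-1}x-\textsc{Impute}(W_{t-1}x,J,y),\qquad
W_t=\Pi\Big(W_{t-1}-\frac1{\lambda t}\,g\,x^\top\Big).
\]
Output $W_T$. With the nearest-point rule, each step takes $2n$ projections and $O(nk+kd)$ other operations. With the rejection rule, each step ends almost surely.

Condition on the first $t-1$ steps. They have used fewer than $n/(2C^2)$ samples, so the matrices $xx^\top$ of the unused samples sum to at least $(n/2)I$. The next feature vector therefore satisfies $\E[xx^\top]\succeq I/2$. Given its index, the next observation is independent of the past. So Lemma~\ref{lem:step} applies with $\mu=W_{t-1}x$ and $\mu^*=W^*x$, for which $\norm{\mu-\mu^*}^2\le4kB^2C^2$. It gives
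\[
\E\ip{gx^\top}{W_{t-1}-W^*}\ge\lambda\norm{W_{t-1}-W^*}_F^2-\frac kn,\qquad
\E\norm{gx^\top}_F^2\le kC^2(12+64B^2C^2).
\]
Let $e_t=\E\norm{W_t-W^*}_F^2$, now without conditioning. The projection does not increase the distance to $W^*$. Expanding the square, and using $t\le n$ and $\lambda\le1\le C$,
\[
e_t\le\Big(1-\frac2t\Big)e_{t-1}+\frac{2k}{\lambda tn}+\frac{kC^2(12+64B^2C^2)}{\lambda^2t^2}
\le\Big(1-\frac2t\Big)e_{t-1}+\frac{\Gamma}{t^2},
\]
where $\Gamma=64kC^2(1+B^2C^2)/\lambda^2$. Thus $e_1\le\Gamma$, and by induction $e_t\le\Gamma/t$. Finally,
\[
e_T\le\frac{2C^2\Gamma}{n}=\frac{2^{11}k^3C^4(1+B^2C^2)}{\alpha^2n}.
\]
Undoing the scaling by $\sigma$ proves the theorem.\qed

\section{Parameter Estimation for the Unknown-Index Setting}

In this section we write $w_j$ for $w_j^*$.

\subsection{Identifiability}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Suppose that the lists $(w_j)$ and $(w'_j)$ give the same law. Comparing conditional distribution functions,
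\[
\prod_j\Phi(t-\ip{w_j}{x})=\prod_j\Phi(t-\ip{w'_j}{x})
\]
for almost all $(x,t)$, and hence for all $(x,t)$ by continuity. Cancel the vectors common to both lists, with multiplicity, and suppose some remain. Choose $x$ so that distinct vectors have distinct inner products with $x$. The largest remaining inner products on the two sides then differ; call them $a>a'$. Subtracting each product from $1$ gives $1-\Phi(t-a)\le k\,(1-\Phi(t-a'))$ for all $t$. This is false for large $t$.
\end{proof}

\subsection{Shifting the Covariates}

We turn to Theorem~\ref{thm:general}. Assumption~\ref{as:sep} gives $\Delta\le\norm{w_j}\le B$ and, for $i\ne j$,
\begin{equation}\label{eq:sep}
\ip{w_j-w_i}{w_j}\ge\Delta\norm{w_j}\ge\Delta^2,\qquad\text{hence}\qquad\norm{w_j-w_i}\ge\Delta .
\end{equation}
Let $H$ be the convex hull of the regressors, and set
\[
\delta=\frac{\eps\Delta^2}{40B^2},\qquad
\rho=\frac{\Delta^2}{8B},\qquad
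R=\frac{7B}{\Delta^2}\sqrt{\log\frac{4kB}{\delta}},\qquad
\Lambda=e^{R^2B^2}=(kB/\eps)^{O(B^4/\Delta^4)} .
\]
Write $\P_\theta$ and $\E_\theta$ for the model with $x\sim\N(\theta,I)$. Its likelihood ratio with respect to the true model is $L_\theta=e^{\ip\theta x-\norm\theta^2/2}$, and $\E L_\theta^q=e^{q(q-1)\norm\theta^2/2}$. The response is a Lipschitz function of $x$, with gradient $w_J$ almost everywhere. Gaussian integration by parts (Stein's identity) therefore gives
\begin{equation}\label{eq:m}
m(\theta):=\E\big[y\,(x-\theta)L_\theta\big]=\E_\theta\big[y\,(x-\theta)\big]=\E_\theta[w_J]\in H .
\end{equation}
The first expectation can be estimated from our samples.

\begin{lemma}\label{lem:tilt}
If $\norm{u-w_j}\le2\rho$, then $\P_{Ru}(J\ne j)\le\delta/(4B)$ and $\norm{m(Ru)-w_j}\le\delta/2$.
\end{lemma}

\begin{proof}
Let $i\ne j$. Under $\P_{Ru}$, the difference $y_j-y_i$ is Gaussian with variance at most $4B^2+2\le6B^2$. By \eqref{eq:sep}, its mean is at least $R(\Delta^2-4B\rho)=R\Delta^2/2$. So it is negative with probability at most $e^{-R^2\Delta^4/(48B^2)}\le\delta/(4kB)$. A union bound gives the first claim. The second follows from \eqref{eq:m}, as $H$ has diameter at most $2B$.
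\end{proof}

\subsection{Finding a $k$-Dimensional Subspace}

\begin{lemma}\label{lem:subspace}
Let $M=\E[\max(y,0)^2(xx^\top-I)]$, and let $\widehat M$ be symmetric with $\norm{\widehat M-M}_{\mathrm{op}}\le\tau:=\rho^2/(16\Lambda)$. Let $U$ be spanned by the eigenvectors of the $\min(k,d)$ largest eigenvalues of $\widehat M$. Then every $w_j$ is within $\rho$ of $U$.
\end{lemma}

\begin{proof}
Fix a unit vector $u$. Condition on $\eta$ and on the part of $x$ orthogonal to $u$. Then $\max(y,0)^2$ is a convex, piecewise quadratic function $f$ of $s=\ip ux$. Between its breakpoints $f''=2\ip{w_J}{u}^2\mathbf 1\{y>0\}$, and at the breakpoints $f'$ can only jump upward. Two integrations by parts give
\[
\int f(s)(s^2-1)\phi(s)\,ds=\int\phi\,df'\ge\int f''(s)\phi(s)\,ds .
\]
Hence $u^\top Mu\ge2\ip{w_j}{u}^2\,\P(E_j)$ for each $j$, where $E_j=\{J=j,\ y>0\}$.

For $\theta=Rw_j$, Lemma~\ref{lem:tilt} gives $\P_\theta(E_j)\ge\P_\theta(y_j>0)-\P_\theta(J\ne j)\ge1/2-1/4$. By Cauchy--Schwarz, $\P_\theta(E_j)^2\le\P(E_j)\,\E L_\theta^2\le\Lambda\,\P(E_j)$. Therefore
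\[
u^\top Mu\ge\ip{w_j}{u}^2/(8\Lambda).
\]
In particular $M\succeq0$. If $u$ is orthogonal to all the regressors, then $f$ is constant and $u^\top Mu=0$. So $M$ has rank at most $k$, and at most $k$ eigenvalues of $\widehat M$ exceed $\tau$. Every unit $u\perp U$ thus has $u^\top Mu\le u^\top\widehat Mu+\tau\le2\tau$. It follows that $\ip{w_j}{u}^2\le16\Lambda\tau=\rho^2$.
\end{proof}

\subsection{Reading Off the Vertices}

Put $\kappa=\Delta^2/(2B)$ and $h(p,q)=\kappa\norm{p-q}-\ip{p-q}{p}$.

\begin{lemma}\label{lem:vertices}
Let $V$ be a finite set. Suppose every point of $V$ is within $\delta$ of $H$, and every $w_j$ is within $\delta$ of $V$. Keep those $v\in V$ with $h(v,v')\le9B\delta$ for all $v'\in V$. Then every regressor is within $\eps$ of a kept point, and every kept point is within $\eps$ of a regressor.
\end{lemma}

\begin{proof}
All the points involved have norm at most $2B$. In that ball, $h$ is $(\kappa+6B)$-Lipschitz in $p$ and $(\kappa+2B)$-Lipschitz in $q$. As $\kappa\le B/2$, moving both arguments by at most $\delta$ changes $h$ by at most $9B\delta$.

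Let $q=\sum_ic_iw_i$ be a convex combination. Then $\norm{w_j-q}\le2B(1-c_j)$, while $\ip{w_j-q}{w_j}\ge\Delta^2(1-c_j)$ by \eqref{eq:sep}. So $h(w_j,q)\le0$ for all $q\in H$, and every $v\in V$ within $\delta$ of $w_j$ is kept.

Conversely, let $v$ be kept, and take $p\in H$ within $\delta$ of $v$. Since $p$ is an average of regressors, some $j$ has $\ip{w_j}{p}\ge\norm p^2$. Take $v'\in V$ within $\delta$ of $w_j$. Then
\[
\kappa\norm{p-w_j}\le h(p,w_j)\le h(v,v')+9B\delta\le18B\delta .
\]
Hence $\norm{v-w_j}\le\delta+36B^2\delta/\Delta^2\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The algorithm has three steps. The sample bounds use $\E y^8\le\sum_j\E y_j^8=O(kB^8)$.

\emph{Step 1.} Estimate $M$ by a sample mean $\widehat M$, and compute $U$. By Cauchy--Schwarz, each summand has mean squared Frobenius norm $O(kd^2B^4)$. By Chebyshev's inequality, $O(kd^2B^4/\tau^2)$ samples give the hypothesis of Lemma~\ref{lem:subspace} with probability $0.995$.

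\emph{Step 2.} Fix an orthonormal basis of $U$. Let $G$ consist of the points of $U$ with norm at most $B$ whose coordinates are multiples of $\rho/\sqrt k$. Then $|G|\le(1+2B\sqrt k/\rho)^k=(kB/\Delta)^{O(k)}$. Projecting $w_j$ onto $U$ and rounding its coordinates toward zero gives a point of $G$ within $2\rho$ of $w_j$.

Using fresh samples, estimate $m(Ru)$ by a sample mean for each $u\in G$, and let $V$ be the set of estimates. For $\norm\theta\le RB$, H\"older's inequality gives
\[
\E\norm{y(x-\theta)L_\theta}^2\le(\E y^8)^{1/4}(\E\norm{x-\theta}^8)^{1/4}(\E L_\theta^4)^{1/2}=O(kdB^2\Lambda^4).
\]
By Chebyshev's inequality and a union bound, $O(|G|\,kdB^2\Lambda^4/\delta^2)$ samples make all the errors at most $\delta/2$ with probability $0.995$. By \eqref{eq:m} and Lemma~\ref{lem:tilt}, $V$ then satisfies the hypotheses of Lemma~\ref{lem:vertices}.

\emph{Step 3.} Among the kept points, greedily choose a maximal subset with pairwise distances greater than $2\eps$. The regressors are at least $\Delta\ge16\eps$ apart, so this subset has exactly one point within $\eps$ of each regressor, and no other points.

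The number of samples is $d^2$ times a polynomial in $k$, $|G|$, $\Lambda$ and $B/\eps$. The running time is polynomial in the same quantities and $d$.
\end{proof}

\subsection{Estimation for $k=2$}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $w_1=a+b$ and $w_2=a-b$. Negating $(x,\eta)$ shows that $(x,y)$ has the same law as $(-x,-\min(y_1,y_2))$. Averaging the two descriptions removes the selection from the following moments:
\begin{align*}
\E[yx]&=\tfrac12\E[(y_1+y_2)x]=a,\\
N:=\E[y^2(xx^\top-I)]&=\tfrac12\E[(y_1^2+y_2^2)(xx^\top-I)]=w_1w_1^\top+w_2w_2^\top=2aa^\top+2bb^\top .
\end{align*}
The two integrands on the left have mean squared norms $O(dB^2)$ and $O(d^2B^4)$. With $O(d^2B^4/\eps^4)$ samples, their sample means satisfy $\norm{\hat a-a}\le\eps^2/(100B)$ and $\norm{\widehat N-N}_F\le\eps^2/100$ with probability $0.99$. Then $Z=\widehat N/2-\hat a\hat a^\top$ satisfies $\norm{Z-bb^\top}_F\le\eps^2/25$.

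Compute from the top eigenpair of $Z$ a vector $\hat b$ minimizing $\norm{Z-\hat b\hat b^\top}_F$. Then $\norm{\hat b\hat b^\top-bb^\top}_F\le2\eps^2/25$, and
\[
\min_\pm\norm{\hat b\pm b}^4\le\norm{\hat b-b}^2\norm{\hat b+b}^2
=(\norm{\hat b}^2+\norm b^2)^2-4\ip{\hat b}{b}^2\le2\norm{\hat b\hat b^\top-bb^\top}_F^2\le(\eps/2)^4 .
\]
So $\hat a+\hat b$ and $\hat a-\hat b$ are within $\eps$ of $w_1$ and $w_2$, in some order.
\end{proof}

\begin{thebibliography}{KMZZZ26}
\small
\bibitem[AG77]{AG77} T.~W. Anderson and S.~G. Ghurye. Identification of parameters by the distribution of a maximum random variable. \emph{J. Roy. Statist. Soc. B} 39:337--342, 1977.
\bibitem[BEL18]{BEL18} S.~Bubeck, R.~Eldan and J.~Lehec. Sampling from a log-concave distribution with projected Langevin Monte Carlo. \emph{Discrete Comput. Geom.} 59, 2018.
\bibitem[BKK23]{BKK23} C.~Bhattacharyya, R.~Kannan and A.~Kumar. Random separating hyperplane theorem and learning polytopes. arXiv:2307.11371.
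\bibitem[CDIZ23]{CDIZ23} Y.~Cherapanamjeri, C.~Daskalakis, A.~Ilyas and M.~Zampetakis. What makes a good fisherman? Linear regression under self-selection bias. \emph{STOC} 2023. Numbering follows arXiv:2205.03246.
\bibitem[DGTZ18]{DGTZ18} C.~Daskalakis, T.~Gouleakis, C.~Tzamos and M.~Zampetakis. Efficient statistics, in high dimensions, from truncated samples. \emph{FOCS} 2018.
\bibitem[FKKT21]{FKKT21} D.~Fotakis, A.~Kalavasis, V.~Kontonis and C.~Tzamos. Efficient algorithms for learning from coarse labels. \emph{COLT} 2021.
\bibitem[GM24]{GM24} J.~Gaitonde and E.~Mossel. Sample-efficient linear regression with self-selection bias. arXiv:2402.14229.
\bibitem[IM17]{IM17} S.~Ioannidis and A.~Montanari. Learning combinations of sigmoids through gradient estimation. arXiv:1708.06678.
\bibitem[KMZ26]{KMZ26} A.~Kalavasis, A.~Mehrotra and F.~Zhou. Can SGD select good fishermen? Local convergence under self-selection biases. \emph{COLT} 2026. arXiv:2504.07133.
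\bibitem[KMZZZ26]{KMZZZ26} A.~Kalavasis, A.~Mehrotra, M.~Zampetakis, F.~Zhou and Z.~Zhu. Mean estimation from coarse data: characterizations and efficient algorithms. arXiv:2602.23341.
\bibitem[NJLS09]{NJLS09} A.~Nemirovski, A.~Juditsky, G.~Lan and A.~Shapiro. Robust stochastic approximation approach to stochastic programming. \emph{SIAM J. Optim.} 19:1574--1609, 2009.
\bibitem[Ple21]{Ple21} O.~Plevrakis. Learning from censored and dependent data: the case of linear dynamics. arXiv:2104.05087.
\bibitem[Pr\'e73]{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.
\bibitem[Roy51]{Roy51} A.~D. Roy. Some thoughts on the distribution of earnings. \emph{Oxford Economic Papers} 3:135--146, 1951.
\bibitem[Zho26]{Zho26} F.~Zhou. Linear regression with self-selection bias in polynomial time. arXiv:2611.17228.
\end{thebibliography}

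\end{document}
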